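\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Optimal boundary regularity for conformal Ricci flow]{Optimal boundary regularity for conformal Ricci flow on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and uniqueness of conformal Ricci flow from any complete metric of bounded curvature and constant negative scalar curvature. On asymptotically hyperbolic manifolds of dimension $m+1\geq3$ we show that the flow preserves $C^{k+\alpha}$ conformal compactness, $k\geq 2$, if and only if $k\leq m$ or $m=2$. We also prove local Shi's type estimates which need no bound on the derivatives of the pressure.
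\end{abstract}

\maketitle

\section{Introduction}

An asymptotically hyperbolic (AH) metric induces a conformal structure on its boundary at infinity, and a basic problem in the mathematics of the AdS/CFT correspondence is to find canonical AH metrics with a given conformal infinity. To use a geometric flow for this purpose one has to know how much of the structure at infinity it preserves. In this paper we answer this question for conformal Ricci flow (CRF).

CRF is the variant of Ricci flow, due to Fischer \cite{Fi04}, in which a conformal correction keeps the scalar curvature constant. On a manifold of dimension $n=m+1\geq 3$ we write
\[
E_g=\Rc_g+mg,\qquad L_g=-\Delta_g+n .
\]
For an initial metric $g_0$ of scalar curvature $-mn$, the flow is
\begin{equation}\label{crf}
\left\{\begin{aligned}
&\partial_tg=-2E_g-2pg,\\
&L_gp=\tfrac1m|E_g|_g^2,\\
&g(0)=g_0 .
\end{aligned}\right.
\end{equation}
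The function $p$ is called the pressure. Short time existence is known on closed manifolds \cite{Fi04,LQZ14}, on asymptotically flat manifolds (with zero scalar curvature) \cite{LQZ14}, and on a class of AH manifolds \cite{LQZ19}. For uniqueness on closed manifolds see also \cite{Be}.

Let us fix the terminology. Let $X$ be the interior of a compact smooth manifold $\bar X$ with boundary, and let $x$ be a smooth defining function of $\partial X$. Let $k\geq2$ be an integer and $\alpha\in(0,1)$. A metric $g$ on $X$ is $C^{k+\alpha}$ AH if $x^2g$ extends to a $C^{k+\alpha}$ metric on $\bar X$ with $|dx|_{x^2g}=1$ on $\partial X$. The value $k=\infty$ refers to smooth AH metrics. The intrinsic H\"older spaces $C^a_e(X)$ are recalled in \S\ref{ss spaces}.

Here is our main result.

\begin{theorem}\label{thm main}
Let $(X^{m+1},g_0)$, $m\geq2$, be a $C^{k+\alpha}$ AH manifold, $2\leq k\leq\infty$, with scalar curvature $-m(m+1)$ and $|\Rm_{g_0}|\leq K$.

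\smallskip\noindent
{\rm(i)} CRF \eqref{crf} has a solution by $C^{2+\alpha}$ AH metrics of scalar curvature $-m(m+1)$ on an interval $[0,T_*)$, where $T_*\geq c(m)K^{-2}$. Either $T_*=\infty$ or $|\Rc|$ is unbounded on $X\times[0,T_*)$. This is the unique solution for which, on compact time intervals, $p$ is bounded and $g$, $g^{-1}$ are bounded in $C_e^{2+\alpha}(X)$.

\smallskip\noindent
{\rm(ii)} If $|E_{g_0}|=O(x^\gamma)$ with $0<\gamma<m+1$, then
\[
|E_{g(t)}|+|p(t)|+|g(t)-g_0|=O(x^\gamma).
\]
This always applies with $\gamma=1$, so the conformal infinity is fixed.

\smallskip\noindent
{\rm(iii)} Assume one of the following:
\[
{\rm(a)}\ k\leq m;\qquad {\rm(b)}\ m=2;\qquad
{\rm(c)}\ |E_{g_0}|=o\big(x^{\lfloor (m+1)/2\rfloor}\big).
\]
Then $g(t)$ is $C^{k+\alpha}$ AH for every $t<T_*$. Moreover $x^2g(t)$ and $p(t)$ are bounded in $C^{k+\alpha}(\bar X)$ on compact time intervals.
\end{theorem}

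Conditions (a), (b) and (c) are all sharp.

\begin{theorem}\label{thm sharp}
For every $m\geq3$ there is a smooth AH metric $g_0$ on $X=S^1\times B^m$, with scalar curvature $-m(m+1)$ and $|E_{g_0}|=O(x^{\lfloor (m+1)/2\rfloor})$, whose CRF satisfies $x^2g(t)\notin C^{m+1}(\bar X)$ for all small $t>0$.
\end{theorem}

So CRF preserves the class of $C^{k+\alpha}$ AH metrics exactly when $k\leq m$ or $m=2$.

The closest earlier result is \cite[Theorem 1.1]{LQZ19} of Lu, Qing and Zheng. They assume that $m\geq3$, that $g_0$ is $C^{4+\alpha}$ AH, and that $E_{g_0}\in x^2C_e^{2+\alpha}(X)$, which means that the boundary is totally geodesic in a geodesic compactification. They obtain a short time solution which is $C^{1+\alpha}$ AH. Theorem \ref{thm main} drops the conditions on the dimension and on the boundary, and needs only $C^{2+\alpha}$ data. It also shows that their solution is unique, and that up to the first singular time it is $C^{4+\alpha}$ AH if $m\geq4$, and $C^{3+\beta}$ AH for all $\beta<1$ if $m=3$. The metrics in Theorem \ref{thm sharp} satisfy their hypotheses.

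For normalized Ricci flow on AH manifolds see Bahuaud \cite{Ba11} and Qing, Shi and Wu \cite{QSW}. That flow preserves smooth conformal compactness in all dimensions \cite{Ba11}. CRF differs because $m+1$ is an indicial root of $L_g$. Andersson, Chru\'sciel and Friedrich \cite{ACF} found that this root gives an obstruction to the smoothness of AH metrics of constant scalar curvature, and we prove Theorem \ref{thm sharp} by showing that CRF can make their obstruction nonzero. For Theorem \ref{thm main} we use the DeTurck gauge, as in \cite{Ba11,LQZ14,LQZ19}. We then approximate the metric and the pressure, in turn, by polynomials at each boundary point. Since the source of the pressure equation is quadratic in $E_g$, each turn improves the order of approximation.

Existence and uniqueness do not depend on the AH structure. We call a solution \emph{regular} if $g$ and $p$ have spatial derivatives of all orders which are continuous in space and time, up to $t=0$. We call it \emph{bounded} if the metrics are complete and $|\Rm|+|p|$ is bounded on compact time intervals. The next result is the counterpart for CRF of theorems of Shi \cite{Sh89}, Chen and Zhu \cite{CZ}, and \v Se\v sum \cite{Se} on Ricci flow.

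\begin{theorem}\label{thm complete}
Let $(M^n,g_0)$, $n\geq3$, be a smooth complete manifold with scalar curvature $-n(n-1)$ and $|\Rm_{g_0}|\leq K$. Then \eqref{crf} has a unique maximal regular bounded solution, and its scalar curvature is $-n(n-1)$. Its existence time satisfies $T_*\geq c(n)K^{-2}$. If $T_*<\infty$, then $|\Rc|$ is unbounded on $M\times[0,T_*)$.
\end{theorem}

The power $K^{-2}$ is optimal here, and $T_*$ can be finite even on AH manifolds (Remark \ref{rem time}).

The proof uses a local derivative estimate. We state it for the equations
\begin{equation}\label{crf lambda}
\partial_tg=-2\Rc-2(p+m\lambda)g,\qquad
(-\Delta+n\lambda)p=\tfrac1m|\Rc+m\lambda g|^2,
\end{equation}
where $\lambda$ is any real constant.

\begin{theorem}\label{thm shi}
Let $(M^n,g(t),p(t))$, $t\in[0,T]$, be a regular solution of \eqref{crf lambda}. Suppose that $\bar B=\bar B_{g(0)}(O,r)$ is compact, that $T\leq r^2$, and that $|\Rm|+|p|+|\lambda|\leq r^{-2}$ on $\bar B\times[0,T]$. Then for every $j\geq1$
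\[
|\nabla^j\Rm|+|\nabla^jp|\leq C(n,j)\,r^{-2}t^{-j/2}
\quad\text{on } B_{g(0)}(O,r/2)\times(0,T].
\]
On the same set, the left side is also bounded in terms of $n$, $j$, $r$ and bounds on $\bar B$ for finitely many covariant derivatives of $\Rm_{g(0)}$.
\end{theorem}

In \cite{LQZ19} the estimate of $\nabla^j\Rm$ is obtained assuming bounds on $p,\nabla p,\dots,\nabla^{j+2}p$. For the fourth order conformal Bach flow, estimates which assume only bounded curvature and pressure were proved by Chen, Lu and Qing \cite{CLQ}.

The paper is organized as follows. In \S\ref{s prelim} we collect the linear estimates and the facts on AH metrics that we need. Theorem \ref{thm complete} is proved in \S\ref{s exist}, Theorem \ref{thm main} in \S\ref{s bdry}, and Theorem \ref{thm sharp} in \S\ref{s sharp}. The proof of Theorem \ref{thm shi} is in \S\ref{s shi} and does not use \S\S\ref{s exist}--\ref{s sharp}.

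\section{Preliminaries for complete and AH manifolds}\label{s prelim}

\subsection{Notations and H\"older spaces}\label{ss spaces}
A \emph{background metric} on $M$ is a smooth complete metric $b$ whose curvature is bounded together with each of its covariant derivatives. Its exponential maps are local diffeomorphisms on balls of a fixed radius, and the pulled back metrics have uniformly bounded derivatives. We use these maps as charts, so no bound on the injectivity radius is needed. For a tensor $u$ and $a\geq0$, let $\|u\|_a$ be the supremum of the $C^a$ norms of $u$ in these charts. On $X$ we always take $b$ to be a smooth AH metric. Then $\|\cdot\|_a$ is the norm of $C_e^a(X)$ (cf. \cite{Le06,Ba11}).

Let $T\leq1$. We denote by $\cS^a$ the space of continuous tensors on $M\times[0,T]$ for which the seminorms
\[
\sup_{0<t\leq T}t^j\|u(t)\|_{a+2j},\qquad j=0,1,2,\dots,
\]
are finite. The space $\cS^a(B)$ on a Euclidean ball $B$ is defined in the same way. By interpolation, $u\in\cS^a$ satisfies $\|u(t)\|_{a'}\leq Ct^{-(a'-a)/2}$ for all $a'\geq a$. These spaces are closed under products and composition with smooth functions, by the usual estimates such as
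\begin{equation}\label{tame}
\|uv\|_{C^a(B)}\leq C\big(\|u\|_{C^0(B)}\|v\|_{C^a(B)}+\|u\|_{C^a(B)}\|v\|_{C^0(B)}\big).
\end{equation}

As usual $U*V$ denotes a sum of contractions of $U\otimes V$. If $\partial_tg=-2E-2pg$, where $E=E_g$ and $p$ is any function, the standard variation formulas give
\begin{align}
(\partial_t-\Delta)R&=2(p-m)(R+mn)+2|E|^2-2mL_gp,\label{evol R}\\
(\partial_t-\Delta)E&=\Rm*E-2mE+(m-1)\nabla^2p+(\Delta p-2mp)g.\label{evol E}
\end{align}

\subsection{Elliptic estimates}

\begin{lemma}\label{lem ell}
Let $h$ be a metric with $\|h\|_{1+\alpha}+\|h^{-1}\|_0\leq\Lambda$. For bounded $f$, the equation $L_hu=f$ has a unique bounded solution, and $\inf f\leq nu\leq\sup f$. Every bounded weak solution of $L_hu=f+\dv Y$ satisfies
\[
\|u\|_{1+\alpha}\leq C(b,\alpha,\Lambda)\big(\|f\|_0+\|Y\|_\alpha\big).
\]
\end{lemma}

\begin{proof}
In a chart write $u=u_1+u_2$, where $u_1$ has zero boundary values and $L_hu_2=0$. Then $|u_1|\leq C(\|f\|_0+\|Y\|_\alpha)$. Since the zeroth order coefficient of $L_h$ is positive, a quadratic barrier gives $|u_2|\leq(1-c)\|u\|_0$ at the center, with $c>0$ uniform. Taking the supremum over all charts bounds $\|u\|_0$, and the interior estimate \cite[Theorem 8.32]{GT} bounds $\|u\|_{1+\alpha}$. This also proves uniqueness. Existence and the bounds on $u$ follow by exhaustion, with constants as barriers.
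\end{proof}

For $h$ with $\|h\|_{2+\alpha}+\|h^{-1}\|_0\leq\Lambda$ we may therefore define
\[
\cP(h)=\tfrac1mL_h^{-1}|E_h|_h^2\geq 0.
\]
For two such metrics, and for non-integer $a\geq 2+\alpha$,
\begin{equation}\label{P est}
\|\cP(h)\|_a\leq C_a(1+\|h\|_a),\qquad
\|\cP(h)-\cP(h')\|_1\leq C\|h-h'\|_2 .
\end{equation}
The first inequality follows from the Schauder estimates and \eqref{tame}. The second follows from Lemma \ref{lem ell}, because $|L_h(\cP(h)-\cP(h'))|\leq C\|h-h'\|_2$.

\subsection{Parabolic Schauder estimates}
We use the form of the Schauder estimates which requires no H\"older continuity in time.

\begin{lemma}\label{lem par}
Let $B'\Subset B$ be Euclidean balls, let $T\leq 1$, and let $a>2$ be non-integer. Let $\mathcal A=A^{ij}\partial_i\partial_j+A^i\partial_i+A$ act on vector valued functions, with $A^{ij}$ scalar and uniformly elliptic. The constants below do not depend on $T$.

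\smallskip\noindent
{\rm(i)} If the coefficients are bounded in $C^{a-2}(B)$ and $(\partial_t-\mathcal A)v=f$, then
\[
\sup_t\|v\|_{C^a(B')}\leq C\big(\|v(0)\|_{C^a(B)}+\sup_t\|f\|_{C^{a-2}(B)}+\sup|v|\big).
\]

\noindent
{\rm(ii)} If the coefficients lie in $\cS^{a-2}(B)$, every seminorm of $v$ in $\cS^a(B')$ satisfies the same estimate, with finitely many seminorms of $f$ in $\cS^{a-2}(B)$ on the right. This also holds for the elliptic equation $\mathcal Av=f$, without the term $v(0)$.

\smallskip\noindent
{\rm(iii)} If the $A^{ij}$ are bounded in $C^\alpha(B)$, $v(0)=0$, and $\partial_tv-\partial_i(A^{ij}\partial_jv)=\partial_iY^i+f$, then
\[
\sup_t\|v\|_{C^{1+\alpha}(B')}\leq C\big(\sup_t\|Y\|_{C^\alpha(B)}+\sup|f|+\sup|v|\big).
\]
\end{lemma}

\begin{proof}
Subtract $v(0)$ and extend by zero to $t<0$. Then (i) and (iii) are the interior estimates of \cite{Br,Li92}; see \cite{DZ} for systems.

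For (ii) we use induction on $j$, and apply (i) to $t^j\partial^{2j}v$. Apart from $t^j\partial^{2j}f$, the source term has $C^{a-2}$ norm at most
\[
C\sum_{i=1}^{2j}t^{j-i/2}\|v\|_{C^{a+2j-i}}.
\]
The terms with $i\geq2$ are controlled by the induction hypothesis. The term with $i=1$ is at most $\epsilon t^j\|v\|_{C^{a+2j}}+C_\epsilon t^{j-1}\|v\|_{C^{a+2j-2}}$, and is absorbed in the usual way on nested balls. To ensure that the absorbed quantity is finite, we first work on $[\tau,T]$ with $(t-\tau)^j$ in place of $t^j$, and then let $\tau\to0$. The elliptic case is the same.
\end{proof}

\begin{lemma}\label{lem max}
Let $v$ be a bounded tensor on $M\times[0,T]$ with
\[
|\partial_tv-A^{ij}\nabla_i\nabla_jv|\leq C(|v|+|\nabla v|)+|f|,
\]
where $\nabla=\nabla^b$ and $A^{ij}$ is bounded and uniformly elliptic. Let $w>0$ be a function on $M$ with $|\nabla w|+|\nabla^2w|\leq Cw$. Then
\[
\sup\frac{|v(t)|^2}{w^2}\leq C'\Big(\sup\frac{|v(0)|^2}{w^2}+\int_0^t\sup\frac{|f|^2}{w^2}\Big).
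\]
The same holds on an open subset, if the supremum of $|v|^2/w^2$ over the lateral boundary is added on the right.
\end{lemma}

\begin{proof}
We have $(\partial_t-A^{ij}\nabla_i\nabla_j)|v|^2\leq C_1|v|^2+|f|^2$. Let $\Phi(t)$ be the expression in parentheses, and compare $|v|^2$ with $e^{C_2t}(\Phi w^2+\epsilon\rho)$. Here $\rho\geq1$ is a proper function with bounded gradient and Hessian. Then let $\epsilon\to0$.
\end{proof}

By exhaustion, Lemmas \ref{lem par}(i) and \ref{lem max} give the global theory. A linear system on $M$ of the type in Lemma \ref{lem par}(i) has a unique bounded solution, and
\begin{equation}\label{global}
\sup_t\big(\|v\|_a+\|\partial_tv\|_{a-2}\big)\leq C\big(\|v(0)\|_a+\sup_t\|f\|_{a-2}\big).
\end{equation}

\subsection{AH metrics and their curvature}
If $x^2g$ is a $C^2$ metric up to the boundary, then in the norm of $g$
\begin{equation}\label{E leading}
E_g=m(1-|dx|^2_{x^2g})g+O(x).
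\end{equation}
Near a boundary point, a smooth AH metric takes the form $x^{-2}(dx^2+g_x)$ after a smooth change of coordinates \cite{GL}. Put $A=\frac12g_x^{-1}\partial_xg_x$. By the Gauss, Codazzi and Riccati equations, the normal component of $E_g$ is $x\tr A+O(x^2)$, the mixed components are $O(x^2)$, and the tangential part is the endomorphism
\begin{equation}\label{E normal}
x\big((m-1)A+(\tr A)I\big)+x^2\big(\Rc_{g_x}-\partial_xA-(\tr A)A\big).
\end{equation}
In particular $\tr E_g=2mx\tr A+O(x^2)$.

\begin{lemma}[{\cite[Theorems 1.2 and 1.3]{ACF}}]\label{lem ACF}
Let $g$ be a smooth AH metric. There is a unique $w>0$, tending to $1$ at $\partial X$, such that $w^{4/(m-1)}g$ has scalar curvature $-mn$. If $R_g+mn=O(x^{n+1})$, so that the first logarithmic term in the expansion of $w$ vanishes, then $w\in C^\infty(\bar X)$ and $w=1+O(x^n)$.
\end{lemma}

\section{Existence and uniqueness for CRF on complete manifolds}\label{s exist}

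The system \eqref{crf} makes sense for any initial metric. In this section we assume that $R_{g_0}=-mn$ only where we say so.

\subsection{DeTurck CRF and the contraction mapping theorem}
Fix a background metric $b$ and put $W^l=h^{ij}(\Gamma_{ij}^l(h)-\Gamma^l_{ij}(b))$. The DeTurck CRF (DCRF) is
\begin{equation}\label{dcrf}
\partial_th=-2E_h+\mathcal L_Wh-2\pi h,\qquad \pi=\cP(h),\qquad h(0)=g_0.
\end{equation}
With $\nabla=\nabla^b$, the first equation has the form
\begin{equation}\label{dcrf2}
\partial_th=h^{ij}\nabla_i\nabla_jh+F(h,\nabla h)-2\pi h,
\end{equation}
where $F$ is smooth \cite[Lemma 2.1]{Sh89}. If
\begin{equation}\label{gauge}
\partial_t\varphi_t=-W\circ\varphi_t,\qquad\varphi_0=\operatorname{id},
\end{equation}
then $g=\varphi_t^*h$ and $p=\pi\circ\varphi_t$ solve \eqref{crf}.

\begin{proposition}\label{prop dcrf}
Suppose that $\|g_0\|_{2+\alpha}+\|g_0^{-1}\|_0\leq\Lambda$. Then DCRF has a solution on $[0,T]$, where $T=T(b,\alpha,\Lambda)>0$, with $h$ uniformly equivalent to $b$ and $\|h(t)-g_0\|_2\to0$ as $t\to0$. If $\|g_0\|_s<\infty$ for $s=k+\alpha$, $k\geq2$, then $h,\pi\in\cS^s$. If $R_{g_0}=-mn$, then $R_{h(t)}=-mn$.
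\end{proposition}

\begin{proof}
Let $\|v\|_*=\sup_t(\|v\|_{2+\alpha}+\|\partial_tv\|_\alpha)$, and let $Z$ be the set of $h$ with $h(0)=g_0$ and $\|h\|_*\leq\Lambda'$. If $v(0)=0$, then by interpolation
\[
\|v(t)\|_\alpha\leq t\|v\|_*,\qquad\|v(t)\|_2\leq Ct^{\alpha/2}\|v\|_* .
\]
For $h\in Z$ let $\Psi(h)$ be the solution, with initial value $g_0$, of
\begin{align*}
(\partial_t-g_0^{ij}\nabla_i\nabla_j)\Psi(h)&=\mathcal N(h)\\
&:=(h^{ij}-g_0^{ij})\nabla_i\nabla_jh+F(h,\nabla h)-2\cP(h)h .
\end{align*}
The two inequalities above and \eqref{P est} give
\[
\sup_t\|\mathcal N(h)-\mathcal N(h')\|_\alpha\leq C(\Lambda')T^{\alpha/2}\|h-h'\|_* ,
\]
and $\|\mathcal N(g_0)\|_\alpha\leq C(\Lambda)$. By \eqref{global}, $\Psi$ is a contraction of $Z$ if we choose first $\Lambda'$ large and then $T$ small. Its fixed point solves DCRF.

If $h$ is bounded in $C^a$, then so is $\pi$, and the coefficients and the source in \eqref{dcrf2} are bounded in $C^{a-1}$. Hence $h$ is bounded in $C^{a+1}$ as long as $a+1\leq s$. So $h$ is bounded in $C^s$. Next, by \eqref{tame}, \eqref{P est} and interpolation,
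\[
\|(\partial_t-h^{il}\nabla_i\nabla_l)\nabla^{2j}h\|_{s-2}\leq C(1+\|h\|_{s+2j-1}).
\]
The proof of Lemma \ref{lem par}(ii) now gives $h\in\cS^s$, and \eqref{P est} gives $\pi\in\cS^s$.

Finally, by \eqref{evol R} the bounded function $f=R_h+mn$ satisfies
\[
\partial_tf=\Delta_hf+W(f)+2(\pi-m)f.
\]
By Lemma \ref{lem max} it vanishes if it vanishes initially.
\end{proof}

\subsection{Uniqueness}
We use an idea of Kotschwar \cite{Ko}: by the Bianchi identity, the DeTurck vector field of one solution relative to another has a time derivative of lower order than one would expect. We work in H\"older norms instead of his energy norms, so that Lemma \ref{lem ell} controls the pressure.

\begin{proposition}\label{prop unique}
There is at most one solution of \eqref{crf} on $[0,T]$ which is $C^2$ in space and satisfies
\begin{equation}\label{class}
\|g\|_{3/2}+\|g^{-1}\|_0+\|\Rm_g\|_0+\|p\|_0+t^{3/4}\|E_g\|_{3/2}\leq C .
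\end{equation}
\end{proposition}

\begin{proof}
Let $(g,p)$ and $(\tilde g,\tilde p)$ be two such solutions, and let $\nabla=\nabla^g$. By Lemma \ref{lem ell} both pressures are bounded in $C^{3/2}$. Put
\[
v=\tilde g-g,\quad u=\tilde p-p,\quad A=\tilde\Gamma-\Gamma,\quad V^l=\tilde g^{ij}A^l_{ij},
\]
and let $N=N(t)=\sup_{[0,t]}\|v\|_{3/2}$. We assume $t\leq1$.

First consider the pressure. We have $\tilde E-E=\nabla A+A*A+mv$, with a contraction understood in the first term, and
\begin{align*}
L_gu={}&\nabla_i\big((\tilde g^{ij}-g^{ij})\nabla_j\tilde p\big)+\nabla v*\nabla\tilde p\\
&+\tfrac1m\langle\tilde E+E,\tilde E-E\rangle_g+v*\tilde E*\tilde E .
\end{align*}
Moving the derivative off $A$, we get $L_gu=\dv Y+f$ with $\|Y\|_{1/2}+\|f\|_0\leq Ct^{-3/4}N$. So Lemma \ref{lem ell} gives $\|u\|_{3/2}\leq Ct^{-3/4}N$.

By the Bianchi identity, $g^{ij}\partial_t\Gamma_{ij}^l=(m-1)g^{lj}\partial_jp$, and likewise for $\tilde g$. Hence
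\[
\partial_tV^l=(\partial_t\tilde g^{ij})A_{ij}^l+(m-1)(\tilde g^{lj}\partial_j\tilde p-g^{lj}\partial_jp)-(\tilde g^{ij}-g^{ij})\partial_t\Gamma^l_{ij},
\]
and $\|\partial_tV\|_{1/2}\leq Ct^{-3/4}N$. With $v_1=-2\int_0^tu\tilde g$ we obtain
\begin{equation}\label{V est}
\|V\|_{1/2}+\|v_1\|_{3/2}\leq Ct^{1/4}N .
\end{equation}

The DeTurck identity with $g$ as the background (cf. \cite{Ko}) gives
\[
\partial_tv=\nabla_i(\tilde g^{ij}\nabla_jv)-\mathcal L_V\tilde g+\nabla v*\nabla v+\Rm*v-2(m+p)v-2u\tilde g .
\]
So in each chart $v_2=v-v_1$ satisfies $v_2(0)=0$ and
\begin{gather*}
\partial_tv_2-\partial_i(\tilde g^{ij}\partial_jv_2)=\partial_iY^i+f,\\
\|Y\|_{C^{1/2}}+\|f\|_{C^0}\leq C(t^{1/4}N+\|v\|_1).
\end{gather*}
Integrating in time, $v_2=\partial_iY_1^i+f_1$ with $|Y_1|+|f_1|\leq CtN$. Since $|\partial v_2|\leq CN$, mollification at scale $\sqrt t$ gives $\|v_2\|_0\leq Ct^{1/2}N$. Thus $\|v\|_0\leq Ct^{1/4}N$, and $\|v\|_1\leq Ct^{1/12}N$ by interpolation. Now Lemma \ref{lem par}(iii) and \eqref{V est} give $N\leq Ct^{1/12}N$. So $v=0$ and $u=0$ for a definite time, and the argument can be repeated.
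\end{proof}

\begin{lemma}\label{lem class}
Condition \eqref{class} holds in each of the following cases.

\smallskip\noindent
{\rm(i)} The solution is regular and bounded, and $\|g\|_{3/2}+\|g^{-1}\|_0$ is finite at one time.

\smallskip\noindent
{\rm(ii)} $M=X$, $p$ is bounded, and $g$, $g^{-1}$ are bounded in $C_e^{2+\alpha}(X)$.
\end{lemma}

\begin{proof}
(i) By Theorem \ref{thm shi}, $|\partial_t\Gamma|\leq Ct^{-1/2}$, so $\Gamma(g)-\Gamma(b)$ is bounded. Interpolating between the cases $j=1$ and $j=2$ of that theorem gives $\|\nabla E\|_{1/2}+\|\nabla p\|_{1/2}\leq Ct^{-3/4}$. Hence $\|\partial_t\Gamma\|_{1/2}$ is integrable, and \eqref{class} follows.

(ii) By \eqref{P est}, $p$ is bounded in $C_e^{2+\alpha}$. For $C^2$ metrics the Bianchi identity and the commutation formulas hold in the sense of distributions, and hence so does \eqref{evol E}. Thus $tE$ is a bounded distributional solution of
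\[
(\partial_t-\Delta_g)v=f,\qquad v(0)=0,
\]
with $f$ bounded in $C^\alpha_e$. It agrees with the solution given by \eqref{global}. To see this, pair the difference with solutions of the backward adjoint equation with compactly supported source. That equation has $C_e^\alpha$ coefficients, and by Lemmas \ref{lem max} and \ref{lem par} its solutions decay, with two derivatives, faster than any power of $x$. Therefore $\|E\|_{2+\alpha}\leq C/t$. Interpolation with $\|E\|_\alpha\leq C$ gives \eqref{class}.
\end{proof}

\subsection{Proof of Theorem \ref{thm complete}}
If $g$ is a regular bounded solution on $[0,T]$, then $b=g(T)$ is a background metric by Theorem \ref{thm shi}. Uniqueness therefore follows from Lemma \ref{lem class}(i) and Proposition \ref{prop unique}.

For existence, note that $K\geq1$ because $R_{g_0}=-mn$. By Shi's theorem \cite{Sh89}, running Ricci flow for short times gives background metrics $g_{0,i}$ with $|\Rm|\leq2K$ which converge to $g_0$ in $C^\infty_{\rm loc}$. Proposition \ref{prop dcrf} and \eqref{gauge} give regular bounded solutions $(g_i,p_i)$ of \eqref{crf} starting at $g_{0,i}$. Each continues as long as its curvature is bounded. Indeed, the pressure is then bounded by Lemma \ref{lem ell}, so by Theorem \ref{thm shi} the metrics converge to a background metric from which we can restart.

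Suppose that $|\Rm_{g_i}|\leq4K$ up to a time $t\leq cK^{-2}$. Then $0\leq p_i\leq CK^2$. Theorem \ref{thm shi}, with $r$ a small multiple of $K^{-1}$, gives $|\nabla\Rm|\leq CK^2t^{-1/2}$. So the $C^{1/2}$ seminorm of $|E|^2$ is at most $CK^{5/2}t^{-1/4}$. We apply the Schauder estimate in harmonic coordinates \cite{JK} on tangent balls of radius comparable to $K^{-1/2}$, and get
\[
|\nabla^2p_i|\leq C(K^3+K^{9/4}t^{-1/4}).
\]
By \eqref{evol Rm} below, $(\partial_t-\Delta)|\Rm|$ has an upper bound of the same form. All these constants depend only on $n$. The maximum principle gives
\[
|\Rm_{g_i}|\leq2K+C(cK+c^{3/4}K^{3/4})\leq3K
\]
if $c=c(n)$ is small. Hence every $g_i$ exists on $[0,cK^{-2}]$ with $|\Rm|\leq4K$.

By the last assertion of Theorem \ref{thm shi}, all spatial derivatives of $g_i$, $\partial_tg_i$ and $p_i$ are locally bounded, uniformly in $i$ and up to $t=0$. So a subsequence of $g_i$ converges locally uniformly, with all spatial derivatives, to a family $g(t)$. If $t_i\to t$, every subsequential limit of $p_i(t_i)$ is a bounded solution of the pressure equation of $g(t)$, and this solution is unique by the maximum principle. So $p_i$ converges in the same sense, and the limit is a regular bounded solution. Its scalar curvature is $-mn$ by \eqref{evol R} and the maximum principle.

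Suppose finally that $T_*<\infty$ and that $|\Rc|$ is bounded. Then $p$ and $|\partial_tg|$ are bounded. By the lower bound on the existence time, $|\Rm|$ is unbounded. Choose $(z_i,t_i)$ with $t_i\to T_*$ and
\[
Q_i=|\Rm|(z_i,t_i)\geq\tfrac12\sup_{M\times[0,t_i]}|\Rm|\to\infty .
\]
Given $\epsilon>0$, fix $t_0$ close to $T_*$ and pull back the flow by the exponential map of $g(t_0)$ at $z_i$. On a ball of radius independent of $i$, the pullback of $g(t_i)$ is $(1+\epsilon)$-bi-Lipschitz to the Euclidean metric. Rescale by $Q_i$. By Theorem \ref{thm shi} and Cheeger--Gromov compactness, a subsequence converges smoothly to a complete Ricci flat manifold. It has $|\Rm|=1$ at the base point, and its volume ratios are at least $(1+\epsilon)^{-2n}$ times the Euclidean ones. For small $\epsilon$, a complete Ricci flat manifold with such volume ratios is flat \cite[Lemma 3.1]{An}. This is a contradiction. \qed

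\begin{remark}\label{rem time}
(i) Take homogeneous metrics $g_\epsilon$ on $S^3\times\mathbb R^{n-3}$ with scalar curvature $-mn\epsilon$, converging to the product of the scalar flat Berger sphere and a flat factor. Then $g_0=\epsilon g_\epsilon$ has $K$ comparable to $1/\epsilon$. Along its Ricci flow $\hat g(\tau)$ we have $\partial_\tau R=2|\Rc|^2$, so $R$ reaches $0$ at a time $\tau_0\leq C\epsilon^2$. The CRF is $\mu\hat g(\tau)$, where $\mu=-R_{\hat g}/(mn)\leq 1$ and $dt=\mu\,d\tau$. Hence $T_*\leq\tau_0\leq CK^{-2}$.

(ii) Let $g_0$ be an $O(n)$-invariant AH metric on $\mathbb R\times S^m$ with $R=-mn$, such as a doubled slice of anti-de Sitter--Schwarzschild space. Write $g(t)=dr^2+f^2g_{S^m}$. At a minimum of $f$, the equation $R=-mn$ shows that the tangential eigenvalue of $E$ is $\frac{m-1}2(1+f^{-2})$. Since $p\geq0$, we get $\partial_tf^2\leq-(m-1)(1+f^2)$ there. Hence $T_*<\infty$.
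\end{remark}

\section{Boundary regularity for CRF on AH manifolds}\label{s bdry}

In this section $g_0$ is as in Theorem \ref{thm main}, with $k$ finite, and $s=k+\alpha$. Let $h,\pi\in\cS^s$ be the solution of DCRF on $[0,T]$ from Proposition \ref{prop dcrf}. We first prove boundary regularity for $h$ and $\pi$, and then pass to CRF.

\subsection{Expansions at a boundary point}
Fix finitely many boundary charts $z=(z^0,\dots,z^m)=(x,y)$ which still cover $\partial X$ after slight shrinking. For a boundary point $q$ in one of the shrunken charts, we translate $y$ so that $q$ is the origin. All constants below are independent of $q$ and $t$.

We identify tensors with their components in the coframe $dz^i/x$. The components of $h$ are thus the coordinate components of $x^2h$. Put $D_i=x\partial_i$. Then $E_h$ is a smooth function of $(h,Dh,D^2h)$, and $L_h$ is a polynomial in the $D_i$ whose coefficients are smooth functions of $(h,Dh)$. Equation \eqref{dcrf2} becomes
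\begin{equation}\label{dcrf3}
\partial_th=h^{ij}D_iD_jh+F(z,h,Dh)-2\pi h,
\end{equation}
with a new $F$ which is smooth up to $x=0$. Note that $D_i$ preserves the degree of homogeneous polynomials.

We write $u=O_a(\sigma)$ if, for all $z$ in a half ball about $q$ of fixed radius, every seminorm of
\[
(\zeta,t)\mapsto u(z+x\zeta,t)\quad\text{in }\cS^a(\{|\zeta|<1/2\})
\]
is at most a constant times $|z|^\sigma$. The half ball may shrink finitely many times in what follows. We have $h,\pi=O_s(0)$, and
\[
O_a(\sigma)O_a(\sigma')=O_a(\sigma+\sigma'),\qquad D_iO_a(\sigma)=O_{a-1}(\sigma).
\]
In the variable $\zeta$ our operators are uniformly elliptic, so Lemma \ref{lem par} applies to them.

Let $\sigma>0$ be non-integer. We say that $u$ \emph{has an expansion of order $\sigma$} if at every $q$
\[
u=P+O_a(\sigma),
\]
where $P$ is a polynomial in $z$ of degree less than $\sigma$ whose coefficients are continuous in $t$ and uniformly bounded. For $h$ and $\pi$ we always take $a=s$.

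Such an expansion implies that $u(t)\in C^\sigma(\bar X)$ for $t>0$, with Taylor polynomial $P$ at $q$, and the norm is bounded uniformly in $t$ if $\sigma\leq a$. Indeed, given $z=(x,y)$, take $q=(0,y)$. The expansion bounds the ordinary $C^\sigma$ norm of $u(t)$ on the ball of radius $x/2$ about $z$, independently of $z$. Summing along dyadic chains of such balls gives the H\"older bound up to the boundary.

We start the induction with a small rate of decay.

\begin{lemma}\label{lem start}
There is $\delta\in(0,1)$ such that $|E_h|\leq Cx^\delta$ and $\pi=O_s(\delta)$.
\end{lemma}

\begin{proof}
Let $w=(x+\epsilon)^\delta$. Then $|\nabla w|+|\nabla^2w|\leq C\delta w$ uniformly in $\epsilon$, so $L_hw\geq w$ if $\delta$ is small. Let $N(t)=\sup|E_h|/w$, which is finite. By \eqref{E leading}, $N(0)$ is bounded independently of $\epsilon$.

We have $|E_h|^2=\tr\big((h^{-1}E_h)^2\big)$, and $E_h$ is bounded in $C^\alpha_e$. So by \eqref{tame} the local $C^\alpha$ norms of $|E_h|^2$ are at most $CNw$. Lemma \ref{lem ell} gives $0\leq\pi\leq CNw$, and the Schauder estimate gives $|\nabla\pi|+|\nabla^2\pi|\leq CNw$.

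The tensor $E_h$ satisfies \eqref{evol E} with the additional term $\mathcal L_WE_h$. Hence Lemma \ref{lem max} gives
\[
N(t)^2\leq C+C\int_0^tN^2.
\]
By Gronwall's inequality $N\leq C$, and letting $\epsilon\to0$ we get $|E_h|+\pi\leq Cx^\delta$. Using \eqref{tame} once more, $|E_h|^2=O_{s-2}(\delta)$. So $\pi=O_s(\delta)$ by Lemma \ref{lem par}(ii).
\end{proof}

\subsection{Expansion of the metric}

\begin{lemma}\label{lem metric}
Decrease $T$, depending only on $b$ and $\|g_0\|_0+\|g_0^{-1}\|_0$. If $\pi$ has an expansion of order $\sigma\leq s$, then so does $h$.
\end{lemma}

\begin{proof}
Write $\pi=\tilde\pi+O_s(\sigma)$. By Lemma \ref{lem start}, $\tilde\pi$ has no constant term. We look for a polynomial $\tilde h$ of degree less than $\sigma$ which solves \eqref{dcrf3}, with $\tilde\pi$ in place of $\pi$, up to terms of order $\lceil\sigma\rceil$. Its initial value is to be the Taylor polynomial of $g_0$.

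The constant term $H$ must solve $\dot H=F(q,H,0)$. This equation has a positive definite solution on a time interval of the stated size. Since the $D_i$ preserve degrees, each higher homogeneous part must solve a linear ODE whose coefficients and source are determined by $\tilde\pi$ and the lower parts. So $\tilde h$ exists on $[0,T]$, with bounded coefficients.

On a half ball of fixed radius $\tilde h$ is positive definite. There $v=h-\tilde h$ is bounded and satisfies a linear system
\[
\partial_tv=h^{ij}D_iD_jv+A^iD_iv+Av+f,
\]
where the coefficients are $O_{s-1}(0)$ and $f=O_{s-2}(\sigma)$. By Taylor's theorem, the $C^s$ norm of $\zeta\mapsto v(z+x\zeta,0)$ is at most $C|z|^\sigma$. Because $x\leq|z|$, the weight $w=|z|^\sigma$ satisfies $|Dw|+|D^2w|\leq Cw$. Lemma \ref{lem max} on the half ball gives $|v|\leq C|z|^\sigma$. Then Lemma \ref{lem par}(ii) gives $v=O_s(\sigma)$.
\end{proof}

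In particular $h=H+O_s(\delta)$, where $H=H(q,t)$ has constant components. The metric $H$ has constant curvature $-H^{00}$, and $E_h=E_H+O_{s-2}(\delta)$. By Lemma \ref{lem start} we conclude that
\begin{equation}\label{model}
H^{00}=1,\qquad h=H+O_s(\delta),\qquad E_h=O_{s-2}(\delta).
\end{equation}
A linear change of coordinates which fixes $x$, and depends continuously on $H$, turns $H$ into the standard hyperbolic metric of the half space.

\begin{lemma}\label{lem decay}
If $|E_{g_0}|\leq Cx^\gamma$ with $0<\gamma<n$, then $|E_h|+\pi\leq Cx^\gamma$.
\end{lemma}

\begin{proof}
Suppose that $|E_h|\leq Cx^\beta$ with $\beta\geq 0$, and put $\beta'=\min\{\beta+\delta,\gamma\}$. By \eqref{model} and \eqref{tame}, the local $C^\alpha$ norms of $|E_h|^2$ are at most $Cx^{\beta'}$. Also by \eqref{model},
\[
L_hx^{\beta'}=\big((n-\beta')(\beta'+1)+O(x^\delta)\big)x^{\beta'} .
\]
So a multiple of $x^{\beta'}$ is a barrier for the bounded function $\pi$ on a collar of the boundary. With the Schauder estimate this gives $\pi+|\nabla\pi|+|\nabla^2\pi|\leq Cx^{\beta'}$. Then \eqref{evol E} and Lemma \ref{lem max} give $|E_h|\leq Cx^{\beta'}$. We reach $\gamma$ in finitely many steps.
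\end{proof}

\subsection{Expansion of the pressure}
We need an analytic lemma and an algebraic one. The first uses the classical device of subtracting a Taylor polynomial from the fundamental solution (cf. \cite{Bers}).

\begin{lemma}\label{lem green}
Let $\sigma>0$ be non-integer. If $u=O_s(0)$ and $L_Hu=O_{s-2}(\sigma)$, then $u=P+O_s(\sigma)$, where $P$ is a polynomial of degree less than $\sigma$ with bounded coefficients which are continuous in $t$.
\end{lemma}

\begin{proof}
We may assume that $H$ is standard. After cutting off $u$, we may assume that $f=L_Hu$ is supported in $\{|z|\leq1\}$ and that $|f|\leq C|z|^\sigma$. The Green function of $L_H$ is $\xi^n\Phi(\xi)$, where
\[
\xi=\frac1{\cosh d(z,z')}=\frac{2xx'}{x^2+x'^2+|y-y'|^2}
\]
and $\Phi$ is real analytic on $(-1,1)$; see \cite[\S2]{GZ}. By uniqueness of bounded solutions,
\[
u(z)=\int G(z,z')f(z')\,dz',\qquad G=(\xi/x')^n\Phi(\xi).
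\]
The kernel $G$ is positive and $\int G\,dz'=1/n$. It is homogeneous of degree $-n$, and it is smooth for $z\neq z'$ in the closed half space. Hence
\[
|\partial_z^\beta G|\leq C|z'|^{-n-|\beta|}\qquad\text{for }|z|\leq|z'|/2.
\]

Let $G_\sigma(\cdot,z')$ be the Taylor polynomial of $G(\cdot,z')$ at $0$ of degree $\lfloor\sigma\rfloor$, and put $P=\int G_\sigma f\,dz'$. The integrals converge, and they are continuous in $t$ by dominated convergence. Since $L_H$ preserves degrees, $L_HG_\sigma=0$ and so $L_HP=0$.

The region $|z'|<2|z|$ contributes to $|u-P|$ at most
\[
C|z|^\sigma+C\sum_{j<\sigma}|z|^j\int_{|z'|<2|z|}|z'|^{\sigma-n-j}dz'\leq C|z|^\sigma .
\]
The remaining region contributes at most
\[
C|z|^{\lceil\sigma\rceil}\int_{|z'|\geq2|z|}|z'|^{\sigma-n-\lceil\sigma\rceil}dz'\leq C|z|^\sigma .
\]
Now apply Lemma \ref{lem par}(ii) to $u-P$.
\end{proof}

Let $\cR=\mathbb R[[z]]$, and let $\cI$ be its maximal ideal. In the next lemma we identify smooth functions with their Taylor series at $q$.

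\begin{lemma}\label{lem formal}
Let $\ell\geq1$. Let $\tilde h$ be a metric with smooth components near $q$, whose value $H$ at $q$ has $H^{00}=1$, and let $\tilde\pi\in\cI$. Suppose that
\[
\tr E_{\tilde h}\in\cI^\ell,\qquad
\tfrac1m|E_{\tilde h}|^2-L_{\tilde h}\tilde\pi\in f_\ell+\cI^{\ell+1},
\]
where $f_\ell$ is a homogeneous polynomial of degree $\ell$. Assume one of the following:
\begin{itemize}
\item[(a)] $\ell\leq m$;
\item[(b)] $m=2$;
\item[(c)] $E_{\tilde h}\in x^\gamma\cR+\cI^\ell$ for an integer $\gamma>n/2$.
\end{itemize}
Then $f_\ell=L_Hu_\ell$ for a homogeneous polynomial $u_\ell$ of degree $\ell$.
\end{lemma}

\begin{proof}
Both $E_{\tilde h}$ and $\tilde\pi$ lie in $\cI$. So changing $\tilde h$ by an element of $\cI^\ell$ affects neither $f_\ell$ nor the hypotheses. By \eqref{E leading}, $\tilde h^{00}(0,y)\in1+\cI^\ell$. Multiplying $\tilde h$ by this function, we may assume that $\tilde h$ is AH near $q$. Then $L=L_{\tilde h}$ satisfies
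\begin{equation}\label{indicial}
L(x^jf)\in(n-j)(j+1)x^jf+x^{j+1}\cR\qquad\text{for } f\in\cR .
\end{equation}
Thus $L$ is bijective on $\cR/x^n\cR$, and $L(x^n\cR)=x^{n+1}\cR$. The same holds for $L_H$. Moreover $L_H$ preserves degrees, and $L-L_H$ maps $\cI^j$ into $\cI^{j+1}$.

We claim that
\begin{equation}\label{solvable}
|E_{\tilde h}|^2\in L\cR+\cI^{\ell+1}.
\end{equation}
In case (a) this holds because $x^n\in\cI^{\ell+1}$. In case (c) it holds because $|E_{\tilde h}|^2\in x^{n+1}\cR+\cI^{\ell+1}$.

In case (b) write $\tr E_{\tilde h}=xr(y)+O(x^2)$, so that $xr\in\cI^\ell$. By \eqref{indicial}, the conformal factor $e^{2xc(y)}$ changes $\tr E_{\tilde h}$ by
\[
2mL(xc)+O(x^2)=16xc+O(x^2).
\]
Taking $c=-r/16$, we may assume that $\tr E_{\tilde h}=O(x^2)$. Statement \eqref{solvable} does not depend on the coordinates, so we may use \eqref{E normal}, with $A=A_0+xA_1+\cdots$. We have $\tr A_0=0$. The normal and mixed components of $E_{\tilde h}$ are then $O(x^2)$. Since $m=2$, the tangential part is
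\[
xA_0+x^2\big((\tr A_1)I+\widehat{\Rc}\big)+O(x^3),
\]
where $\widehat{\Rc}$ is the Ricci endomorphism of the boundary surface. The coefficient of $x^2$ is a multiple of $I$, so it is orthogonal to $A_0$. Therefore
\[
|E_{\tilde h}|^2=x^2\tr A_0^2+O(x^4).
\]
On the other hand $\Delta_{\tilde h}=(x\partial_x)^2-2x\partial_x+x^2(\tr A)\partial_x+x^2\Delta_{g_x}$ and $\tr A=O(x)$. Hence
\[
L(x^2\tr A_0^2)=3x^2\tr A_0^2+O(x^4).
\]
Since $x^4\cR\subset L\cR$, this proves \eqref{solvable}.

By \eqref{solvable} there is $u\in\cR$ with $Lu\in f_\ell+\cI^{\ell+1}$. Write $u=u'+x^nu''$, where $u'$ has degree less than $n$ in $x$. Then $Lu'\in\cI^\ell+x^n\cR$. If the lowest homogeneous part of $u'$ had degree less than $\ell$, then $L_H$ would map it into $x^n\cR$, which is impossible. So $u'\in\cI^\ell$. Let $u'_\ell$ be its part of degree $\ell$. Then $f_\ell-L_Hu'_\ell$ is the part of degree $\ell$ of $L(x^nu'')$. It lies in $x^{n+1}\cR$, and hence in the range of $L_H$.
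\end{proof}

\begin{proposition}\label{prop expansion}
Under any of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{thm main}, $h$ and $\pi$ have expansions of order $s$.
\end{proposition}

\begin{proof}
They have expansions of order $\delta$. Suppose that they have expansions
\[
h=\tilde h+O_s(\sigma),\qquad\pi=\tilde\pi+O_s(\sigma),
\]
where $\delta\leq\sigma<s$. Let $\sigma'$ be non-integer with $\sigma<\sigma'\leq\min\{\sigma+\delta,s\}$. By Lemma \ref{lem metric} and induction, it suffices to show that $\pi$ has an expansion of order $\sigma'$.

Put $\ell=\lceil\sigma\rceil$. We have $E_h-E_{\tilde h}=O_{s-2}(\sigma)$. Using \eqref{model} and $\tilde\pi(q)=0$, we get
\begin{equation}\label{gain}
|E_h|^2-|E_{\tilde h}|^2=O_{s-2}(\sigma+\delta),\qquad
(L_h-L_{\tilde h})\tilde\pi=O_{s-2}(\sigma+1).
\end{equation}
Since $\tr E_h=0$ and $L_h\pi=\frac1m|E_h|^2$, the smooth functions $\tr E_{\tilde h}$ and $\frac1m|E_{\tilde h}|^2-L_{\tilde h}\tilde\pi$ are $O(|z|^\sigma)$. So they lie in $\cI^\ell$. Let $f_\ell$ be the part of degree $\ell$ of the second one.

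If $\ell>\sigma'$, put $u_\ell=0$. Otherwise $\ell\leq k$, and we check that Lemma \ref{lem formal} applies. This is clear under (a) or (b). Under (c) we may assume that $k>m$. Then $E_{g_0}$ has an expansion in integer powers of $x$ up to order $k$, so $|E_{g_0}|=O(x^\gamma)$ with $\gamma=\lfloor n/2\rfloor+1<n$. By Lemma \ref{lem decay}, $|E_h|\leq Cx^\gamma$. Now $E_h$ has an expansion of order $\sigma$, so it is $C^\sigma$ up to the boundary for $t>0$. Its Taylor polynomial at $q$ is therefore divisible by $x^\gamma$. Thus $E_{\tilde h}\in x^\gamma\cR+\cI^\ell$ for $t>0$, and by continuity for $t=0$.

So we can solve $L_Hu_\ell=f_\ell$. We do this in coordinates in which $H$ is standard, using a fixed linear right inverse on the range of $L_H$. Then the coefficients of $u_\ell$ are bounded and continuous in $t$.

In either case put $u=\pi-\tilde\pi-u_\ell=O_s(\sigma)$. By \eqref{model} and \eqref{gain},
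\[
L_Hu=L_hu+O_{s-2}(\sigma+\delta)=f_\ell-L_Hu_\ell+O_{s-2}(\sigma+\delta)=O_{s-2}(\sigma').
\]
Lemma \ref{lem green} gives the expansion of order $\sigma'$.
\end{proof}

\subsection{From DCRF to CRF}
The change of gauge costs no derivatives.

\begin{lemma}\label{lem gauge}
If $h$ has an expansion of order $s$, then the maps $\varphi_t$ in \eqref{gauge} extend to diffeomorphisms of $\bar X$ which fix $\partial X$ pointwise and are bounded in $C^{s+1}(\bar X)$.
\end{lemma}

\begin{proof}
The coordinate components of $W$ are $x$ times smooth functions of $(z,h,Dh)$. So at each $q$ they equal a polynomial of degree at most $k+1$ plus $O_{s-1}(s+1)$. Given $z=(x,y)$, take $q=(0,y)$. We obtain $|W|\leq Cx$ and
\[
|\partial^jW|\leq Ct^{-1+\alpha/2}\qquad\text{for } j\leq k+1.
\]
If $|z-z'|=\epsilon x$ with $\epsilon<1/2$, we also obtain
\begin{equation}\label{W holder}
|\partial^{k+1}W(z)-\partial^{k+1}W(z')|\leq Cx^\alpha\min\big\{t^{-1+\alpha/2},\ \epsilon\,t^{-(3-\alpha)/2}\big\},
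\end{equation}
because the polynomial part drops out of the difference. Away from the boundary the same estimates hold, with $x$ replaced by $1$, since $W\in\cS^{s-1}$.

The function $t^{-1+\alpha/2}$ is integrable. By Gronwall's inequality, $\varphi_t$ and its inverse are bounded in $C^{k+1}(\bar X)$, $\varphi_t$ fixes $\partial X$, and $x\circ\varphi_t$ is comparable to $x$. Differentiating \eqref{gauge},
\[
\partial_t\partial^{k+1}\varphi=-(\partial W\circ\varphi)\,\partial^{k+1}\varphi-(\partial^{k+1}W\circ\varphi)(\partial\varphi)^{k+1}+\cdots,
\]
where the omitted terms, and also $\partial W\circ\varphi$, have Lipschitz constant at most $Ct^{-1+\alpha/2}$. Splitting at $t=\epsilon^2$, we see that the time integral of the right side of \eqref{W holder} is at most $C(\epsilon x)^\alpha$. So Gronwall's inequality gives
\[
|\partial^{k+1}\varphi_t(z)-\partial^{k+1}\varphi_t(z')|\leq C|z-z'|^\alpha
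\qquad\text{for }|z-z'|\leq cx .
\]
Summing along dyadic chains removes the restriction on $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Uniqueness follows from Lemma \ref{lem class}(ii) and Proposition \ref{prop unique}. So we may assume that $k$ is finite. Since (a) always holds for $k=2$, we may also assume that one of (a), (b), (c) holds.

By Proposition \ref{prop expansion}, $x^2h$ and $\pi$ are bounded in $C^s(\bar X)$ on $[0,T]$. By Lemma \ref{lem gauge}, the function $(x\circ\varphi_t)/x$ is bounded in $C^s(\bar X)$ and bounded away from zero. Hence
\[
x^2g(t)=\Big(\frac{x}{x\circ\varphi_t}\Big)^2\varphi_t^*(x^2h)
\qquad\text{and}\qquad p=\pi\circ\varphi_t
\]
are bounded in $C^s(\bar X)$. Lemma \ref{lem decay} and integration of \eqref{crf} give (ii) on $[0,T]$.

The metric $h(T)$ is smooth in $X$, and $\|h(T)\|_a$ is finite for all $a$. Let $\hat g(t)$, $t\in[T,T_*)$, be the maximal solution from Theorem \ref{thm complete} with $\hat g(T)=h(T)$. We continue $g$ by $g(t)=\varphi_T^*\hat g(t)$. By Proposition \ref{prop dcrf} we may take $T$ so small that $|\Rm_{h(T)}|\leq2K$. Then the assertions about $T_*$ follow from Theorem \ref{thm complete}.

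Fix $T'<T_*$. By Theorem \ref{thm shi} and integration in time, $\|\hat g\|_a+\|\hat g^{-1}\|_0$ is bounded on $[T,T']$ for every $a$. So the construction above can be restarted with a uniform time step, and by uniqueness it reproduces $\hat g$. Each step preserves the $C^{k+\alpha}$ AH condition and the decay in (ii). In particular it preserves (c) when $k>m$. After finitely many steps we obtain all the assertions on $[0,T']$.
\end{proof}

\section{Loss of boundary regularity}\label{s sharp}

In this section we prove Theorem \ref{thm sharp}. Let $m\geq3$, and put $i=\lfloor n/2\rfloor$ and $j=\lceil n/2\rceil$. We write $D=x\partial_x$, and we write $f_l$ or $[f]_l$ for the coefficient of $x^l$ in a function $f(x)$.

\subsection{The obstruction for symmetric metrics}
Let $x$ be a radial defining function on $S^1\times\bar B^m$. Near the boundary, an $O(2)\times O(m)$-invariant metric has the form
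\begin{equation}\label{ansatz}
g=x^{-2}\Big(e^{2\nu}dx^2+e^{2\omega}\big(e^{2(m-1)\psi}d\theta^2+e^{-2\psi}g_{S^{m-1}}\big)\Big),
\end{equation}
where $\nu,\omega,\psi$ are functions of $x$. We assume that they vanish at $x=0$. The level sets of $x$ have shape operator $\mu I-e^{-\nu}(D\psi)Z$, where
\[
\mu=e^{-\nu}(1-D\omega),\qquad Z=\operatorname{diag}(m-1,-1,\dots,-1).
\]
The Gauss and Riccati equations give
\begin{equation}\label{R ansatz}
\begin{split}
R={}&(m-1)(m-2)x^2e^{2\psi-2\omega}+2me^{-\nu}D\mu-mn\mu^2\\
&-m(m-1)e^{-2\nu}(D\psi)^2 .
\end{split}
\end{equation}

Suppose that $\nu,\omega,\psi$ are $C^n$ up to $x=0$. Their coefficients of order $n$ enter $[R]_n$ only through $2mn\mu_n-2mn\mu_n=0$. So $[R]_n$ is a universal polynomial $\cB$ in the coefficients of order at most $m$. This is the obstruction of \cite{ACF} in the present setting. The number $\cB(g)$ is defined as soon as $x^2g\in C^m(\bar X)$, and
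\begin{equation}\label{B vanishes}
\cB(g)=0\qquad\text{if } R_g=-mn\text{ and }x^2g\in C^{n}(\bar X).
\end{equation}

\subsection{The initial metric}
Take $\nu=0$ and a smooth $\psi=O(x^2)$. Then \eqref{R ansatz} becomes
\begin{equation}\label{R geodesic}
\begin{split}
R+mn={}&2m(n-D)D\omega+(m-1)(m-2)x^2e^{2\psi-2\omega}\\
&-m(m-1)(D\psi)^2-mn(D\omega)^2 .
\end{split}
\end{equation}
There is a unique polynomial $\omega$ of degree at most $m$, vanishing at $0$, for which this is $O(x^n)$. We have $\omega_1=\omega_3=0$ and $\omega_2=-\frac{m-2}{4m}$, and $\omega_l$ depends only on the coefficients of $\psi$ of order at most $l-2$. The trace free tangential part of $E_g$ is $\eta Z$, where
\begin{equation}\label{eta}
\eta=m(1-D\omega)D\psi-D^2\psi-\tfrac{m-2}mx^2e^{2\psi-2\omega}.
\end{equation}
We now choose $\psi$ so that
\begin{equation}\label{goal}
\cB=0,\qquad\eta=O(x^i),\qquad[\eta^2]_n\neq0 .
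\end{equation}

If $n=4$, then \eqref{R geodesic} gives $\cB=4\psi_2(1-6\psi_2)$. We take $\psi=0$. Then $\eta=-\frac13x^2+O(x^3)$.

If $n=5$, then $\cB=12\psi_3(1-12\psi_2)$. We take $\psi=\frac1{12}x^2+x^3$. Then $\eta=-\frac16x^2+3x^3+O(x^4)$.

If $n\geq6$, let $\omega^*$ and $\psi^*=\frac1{2m}x^2+\cdots$ be the functions belonging to the hyperbolic metric
\[
x^{-2}\big(dx^2+(1+x^2/4)^2d\theta^2+(1-x^2/4)^2g_{S^{m-1}}\big).
\]
We take $\psi=\psi^*+x^i+x^j+cx^{n-2}$. Then $\omega$ does not depend on $c$. By \eqref{R geodesic}, $\cB$ is an affine function of $c$ with slope
\[
2(m-1)(m-2)-2(m-1)^2=-2(m-1).
\]
So we can choose $c$ with $\cB=0$. We have $\omega-\omega^*=O(x^{i+2})$, and \eqref{eta} vanishes for $(\omega^*,\psi^*)$. Since $i+2>j$ and $n-2>j$, it follows that
\[
\eta=i(m-i)x^i+j(m-j)x^j+O(x^{j+1}).
\]
Thus \eqref{goal} holds in all cases.

Extend this metric from a collar to an invariant smooth AH metric on $X$. It satisfies $R+mn=O(x^{n+1})$. Let $g_0$ be the conformal metric given by Lemma \ref{lem ACF}. It is an invariant smooth AH metric with $R=-mn$. Its functions $\nu,\omega,\psi,\eta$ differ from the previous ones by $O(x^n)$, so \eqref{goal} holds for $g_0$.

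Let $\kappa$ be the normal eigenvalue of the trace free tensor $E_{g_0}$. Then
\[
|E_{g_0}|^2=\tfrac nm\kappa^2+m(m-1)\eta^2.
\]
The Bianchi identity $\dv E_{g_0}=0$ reads
\[
D\kappa=n(1-D\omega)\kappa+m(m-1)\eta D\psi .
\]
Since $\eta D\psi=O(x^{i+2})$ and $i+2\leq n$, we get $\kappa=O(x^{i+2})$. As $2i+4>n$, we conclude that
\begin{equation}\label{E example}
|E_{g_0}|=O(x^i),\qquad\big[|E_{g_0}|^2\big]_n\neq0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm sharp}}
By uniqueness, the CRF $g(t)$ starting at $g_0$ is invariant. By Theorem \ref{thm main} it has the form \eqref{ansatz}, and $x^2g(t)$ and $p(t)$ are bounded in $C^{m+\alpha}(\bar X)$. Hence the components of $g$, $E_g$ and $p$ have expansions in $x$ up to order $m$, with remainders $O(x^{m+\alpha})$ uniformly in $t$. Since these functions are continuous in $t$ for $x>0$, the coefficients are continuous in $t$. Integrating \eqref{crf}, we see that the coefficients of $g$ are $C^1$ in $t$. So $\cB(g(t))$ is $C^1$ in $t$, and it vanishes at $t=0$.

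We have $|E_{g_0}|^2=O(x^m)$. So by \eqref{indicial} the Taylor polynomial of $p(0)$ of degree $m$ has the form $p_*=c'x^m$. The smooth variation $-2E_{g_0}-2p_*g_0$ agrees with $\partial_tg(0)$ through order $m$, so it may be used to differentiate $\cB$. By \eqref{evol R},
\[
\frac d{dt}\Big|_{t=0}\cB(g(t))=\big[2|E_{g_0}|^2-2mL_{g_0}p_*\big]_n .
\]
Since $\nu$ and $\omega$ are $O(x^2)$, we have $L_{g_0}x^m=nx^m+O(x^{m+2})$. So the last term contributes nothing, and the derivative is nonzero by \eqref{E example}. Hence $\cB(g(t))\neq0$ for small $t>0$. By \eqref{B vanishes}, $x^2g(t)\notin C^{m+1}(\bar X)$. \qed

\section{Shi's derivative estimates with bounded pressure}\label{s shi}

In this section we prove Theorem \ref{thm shi}. Under \eqref{crf lambda} the curvature satisfies (cf. \cite[\S4]{LQZ19})
\begin{equation}\label{evol Rm}
\begin{split}
(\partial_t-\Delta)\nabla^j\Rm={}&\sum_{i=0}^j\nabla^i\Rm*\nabla^{j-i}\Rm+g*\nabla^{j+2}p\\
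&+\sum_{i=0}^j\nabla^i(p+m\lambda)*\nabla^{j-i}\Rm .
\end{split}
\end{equation}
Under parabolic rescaling, $p$ and $\lambda$ scale like curvature, so we may assume that $r=1$. The metrics $g(t)$ are uniformly equivalent on $\bar B$, and we measure distances with $g(0)$. Fix $J\geq2$ and put
\[
N=\max_{1\leq j\leq J}|\nabla^j\Rm|^{1/(j+2)},\qquad
Q_\rho(z,t)=B(z,\rho)\times[t-\rho^2,t].
\]

\begin{lemma}\label{lem improve}
If $Q_\rho(z,t)\subset\bar B\times[0,T]$ and $N\leq2/\rho$ on $Q_\rho(z,t)$, then
\[
|\nabla^j\Rm|+|\nabla^jp|\leq C(n,J)\rho^{-j}\quad\text{at }(z,t),\quad\text{for } j\leq J .
\]
\end{lemma}

\begin{proof}
Rescale the cylinder to unit size. Then $|\Rm|+|p|+|\lambda|\leq\rho^2\leq1$, and $|\nabla^j\Rm|\leq C$ for $j\leq J$. We must show that $|\nabla^j\Rm|+|\nabla^jp|\leq C\rho^2$. Each estimate below holds on a slightly smaller cylinder than the one before.

At each time, the metric is bounded in $C^2$ in its exponential charts of a fixed radius \cite[\S4]{Ha95}. So the interior gradient estimate $|\nabla S|\leq C\sup(|S|+|\Delta S|)$ holds for tensors $S$. Apply it successively to $S=\nabla^ip$ and commute derivatives. With $f=|\Rc+m\lambda g|^2$, this gives
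\begin{equation}\label{p grad}
\sum_{i\leq l+1}|\nabla^ip|\leq C\sup\Big(|p|+\sum_{i\leq l}|\nabla^if|\Big),\qquad l\leq J .
\end{equation}
In particular $\partial_tg$ and its first two covariant derivatives are bounded. Hence, in an exponential chart taken at one time, the metrics at all times are bounded in $C^2$ and Lipschitz in $t$. The interior parabolic Calder\'on--Zygmund estimates and the Sobolev embedding then give
\begin{equation}\label{par grad}
|\nabla S|\leq C\sup\big(|S|+|(\partial_t-\Delta)S|\big).
\end{equation}

Suppose that $|\nabla^i\Rm|\leq C\rho^2$ for $i\leq j$, where $j<J$. This is true for $j=0$. For $i\leq j+1$, each term of $\nabla^if$ is a product of two bounded factors, one of which carries at most $j$ derivatives. So $|\nabla^if|\leq C\rho^2$. By \eqref{p grad}, $|\nabla^ip|\leq C\rho^2$ for $i\leq j+2$. The right side of \eqref{evol Rm} is therefore at most $C\rho^2$, and \eqref{par grad} gives $|\nabla^{j+1}\Rm|\leq C\rho^2$. The lemma follows by induction.
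\end{proof}

\begin{proof}[Proof of Theorem \ref{thm shi}]
On $\bar B(O,3/4)\times[0,T]$ put
\[
d(z,t)=\min\{3/4-\operatorname{dist}(O,z),\sqrt t\},
\]
and let $dN$ attain its maximum at $(z,t)$. Suppose that the maximum exceeds $2$, and put $\rho=1/N(z,t)$, so that $\rho<d(z,t)/2$. On $Q_\rho(z,t)$ we have $d\geq d(z,t)/2$, and hence $N\leq2/\rho$. For the index $j$ which realizes $N(z,t)$, Lemma \ref{lem improve} gives $\rho^{-j-2}\leq C\rho^{-j}$. So $N(z,t)\leq C$.

Thus in all cases $N\leq C/d$. At a point of $B(O,1/2)\times(0,T]$ we may now apply Lemma \ref{lem improve} with $\rho=c\sqrt t$, for a small $c=c(n,J)$. This gives the first assertion.

For the second assertion, take $d=3/4-\operatorname{dist}(O,z)$ and cut the cylinders off at $t=0$. Estimate \eqref{par grad} remains valid if the $C^2$ norm of $S(0)$ is added on the right. For $S=\nabla^j\Rm$ this norm is at most $C\rho^2$ after rescaling, where $C$ now depends on the initial bounds. So Lemma \ref{lem improve} holds for the truncated cylinders. The same argument gives $N\leq C/d$, and we conclude by applying the lemma with $\rho$ equal to a small constant.
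\end{proof}

\end{document}
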